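\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cc}{\mathfrak c}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbf X}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{prob}[defin]{Problem}

\title[Countably compact topologies with convergent sequences]{A short proof of the consistent classification of countably compact non-torsion Abelian groups of size at most $2^{\cc}$ with convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

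\begin{document}

\begin{abstract}
Bellini, Rodrigues and Tomita forced an algebraic description of the non-torsion Abelian groups of size at most $2^{\cc}$ that carry a countably compact Hausdorff group topology with a non-trivial convergent sequence. We give a short, self-contained proof of their theorem. One definition replaces their eleven types of sequences, and the required homomorphisms into the circle come from the Baire category theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

This article concerns two questions about an infinite Abelian group $H$.

1) When does $H$ carry a countably compact Hausdorff group topology?

2) If it does, can the topology be chosen to have a non-trivial convergent sequence?

For non-torsion groups, a necessary condition in Question 1 is
\begin{equation}\tag{$\star$}\label{star}
\begin{gathered}
r(H)\ge\cc,\text{ and whenever }d,n\in\N\text{ and }d\mid n,\\
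\text{the group }dH[n]\text{ is finite or has size at least }\cc.
\end{gathered}
\end{equation}
Dikranjan and Tkachenko \cite{DT} proved it sufficient for groups of size $\cc$ under Martin's Axiom. Dikranjan and Shakhmatov \cite{DS05} proved it sufficient for groups of size at most $2^{\cc}$ in a forcing model. Their topologies have no non-trivial convergent sequences. Neither do the topologies obtained in ZFC by Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} on a Boolean group, and by Trianon Fraga and Rodrigues \cite{FR} on all torsion-free Abelian groups of size $\cc$.

Question 2 comes from \cite[Question 24]{DS07}. For torsion groups the answer is positive in ZFC \cite{GGT}. For non-torsion groups of size $\cc$ it is positive under $\mathfrak p=\cc$, by Bellini, Boero, Castro-Pereira, Rodrigues and Tomita \cite{BBCRT}, and also if there are enough selective ultrafilters \cite{BBRT}. Bellini, Rodrigues and Tomita \cite{BRT} then reached size $2^{\cc}$. Over any model of CH, they forced that every group of size at most $2^{\cc}$ satisfying \eqref{star} has a countably compact Hausdorff group topology with a non-trivial convergent sequence.

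Their proof, the only one known to us, rests on three results adapted from \cite{BBCRT}: a reduction of arbitrary sequences to eleven types, a construction of homomorphisms that handles all these types, and an embedding theorem. We reprove their classification (Theorem \ref{main}) without these results. The main new point is a notion of \emph{bounded set} suited to the sequence that is to converge. With it, the reduction of sequences comes down to choosing a least integer, and the construction of homomorphisms comes down to a lemma with two cases.

Several ideas are borrowed. Our partial order is a pared-down form of the one in \cite{BRT}, which belongs to a line of work that includes \cite{KTW,DS05}. The use of large subgroups of one ambient group is also from \cite{BRT}. From \cite{BBCRT} we take the choice of a convergent sequence $(j!\,y_j)_j$ whose fractions also converge, and the plan of splitting off a constant and a convergent summand from a given sequence. Our round sequences adapt the round sets of \cite{DT}. For the genericity of characters on such sets when no sequence has to converge, see \cite{DS11}. The complete metric we use on characters is modelled on that of Gabriyelyan \cite{Gab}.

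\subsection{Basic facts and notation}

All groups are Abelian, and $\N=\omega\setminus\{0\}$. For $t\in\T=\mathbb R/\Z$, let $\|t\|$ be the distance from $t$ to $0$. A \emph{character} is any homomorphism into $\T$. For $m\in\omega$ put $H[m]=\{x\in H:mx=0\}$, so that $H[0]=H$. The symbol $dH[m]$ means $d(H[m])$, and $r(H)$ is the free rank of $H$.

A point is an \emph{accumulation point} of a sequence $x=(x_n)_{n\in\omega}$ if each of its neighborhoods contains $x_n$ for infinitely many $n$. A space is countably compact if and only if every sequence in it has an accumulation point.

We use two textbook facts about groups \cite[\S\S21--24]{Fuchs}. A homomorphism from a subgroup into a divisible group extends to the whole group. For infinite $\kappa$, every group of size at most $\kappa$ embeds in $\Q^{(\kappa)}\oplus(\Q/\Z)^{(\kappa)}$.

From set theory we use nice names and the following facts \cite[Chapters II and VII]{Kunen}. Under CH, among any $\omega_2$ countable sets there are $\omega_2$ that form a $\Delta$-system. A $\sigma$-closed partial order adds no new $\omega$-sequences of ground model elements, and it preserves cardinals if it also has the $\omega_2$-c.c.

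\section{The ambient group}

Let $\kappa=2^{\cc}$. Let $I$ be the disjoint union of $\omega$, of sets $I_m$ $(m\in\omega)$ of size $\cc$, and of two sets $R_0,R_1$ of size $\kappa$. The indices in $\omega\cup I_0\cup R_0$ are called \emph{rational}. Define
\[
\X=\bigoplus_{i\in I}X_i,\qquad
X_i=\begin{cases}\Q&\text{if $i$ is rational,}\\ \Q/\Z&\text{otherwise.}\end{cases}
\]
For $E\subseteq I$, let $\X_E$ be the subgroup of elements with support in $E$, and let $\pi_E:\X\to\X_E$ be the projection. For $r\in\Q$, let $[r]_i$ be the element whose $i$-th coordinate is $r$ (or $r+\Z$) and whose other coordinates are $0$. We single out the elements
\[
y_j=[1/j!]_j\quad(j\in\omega),\qquad
y_i=[1]_i\quad(i\in I_0),\qquad
y_i=[1/m]_i\quad(i\in I_m,\ m\ge1).
\]
Thus $\langle y_i\rangle\cong\Z/m\Z$ for all $m\in\omega$ and $i\in I_m$.

\subsection{Plan of the article}

The sequence $([1]_j)_{j\in\omega}=(j!\,y_j)_{j\in\omega}$ will converge to $0$, and the elements $y_i$ with $i\in I_m$ will serve as accumulation points. Section \ref{sec:seq} reduces arbitrary sequences to \emph{null} and \emph{round} ones. Section \ref{sec:force} forces a topology on $\X$ in which null sequences converge to $0$ and each round sequence accumulates at some $y_i$. Section \ref{sec:class} embeds each group of size at most $2^{\cc}$ satisfying \eqref{star} in $\X$, so that its image contains all the $y_i$ it needs.

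\subsection{Bounded sets and admissible characters}

For $x\in\X$, put
\[
\ell(x)=\sum_{i\text{ rational}}|x(i)|.
\]
This function is subadditive, and $\ell(dx)=|d|\,\ell(x)$ for $d\in\Z$. For $k\in\N$ and finite $F\subseteq I$, put
\[
L(k,F)=\bigl\langle [1/k]_i:i\in\omega\cup F\bigr\rangle,\qquad
B(k,F)=\{x\in L(k,F):\ell(x)\le k\}.
\]

\begin{defin}
A subset of $\X$ is \emph{bounded} if it is contained in some $B(k,F)$. A sequence is bounded if its range is.
\end{defin}

We have $L(k,F)\subseteq L(k',F')$ whenever $k\mid k'$ and $F\subseteq F'$. Hence a set is bounded exactly when it lies in some $L(k,F)$ and $\ell$ is bounded on it. In particular, finite sets are bounded, and so are finite unions, sums and differences of bounded sets.

Each coordinate takes only finitely many values on $B(k,F)$. Moreover, each element of $B(k,F)$ has at most $k^2+|F|$ non-zero coordinates, since a non-zero rational coordinate contributes at least $1/k$ to $\ell$.

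\begin{defin}
Let $\omega\subseteq E\subseteq I$. A character $\chi$ of $\X_E$ is \emph{admissible} if, for every $k\in\N$, the sequence $(\chi([1/k]_j))_{j\in\omega}$ converges to $0$.
\end{defin}

The admissible characters of $\X_E$ form a group. It contains every character of the form $\psi\circ\pi_J$ with $J$ finite.

\section{Two types of sequences}\label{sec:seq}

\subsection{The types}

\begin{defin}
A sequence $v$ in $\X$ is \emph{null} if it is bounded and, for each $i\in I$, we have $v_n(i)=0$ for all large $n$.

For $m\in\omega$, a sequence $z$ in $\X[m]$ is \emph{$m$-round} if $dz$ has no bounded subsequence whenever $d\in\N$ is not a multiple of $m$. A sequence is \emph{round} if it is $m$-round for some $m$.
\end{defin}

For $m=0$ the requirement applies to every $d\in\N$. The only $1$-round sequence is the zero sequence. If $z$ is $m$-round, then so are its subsequences, and so is $z-y$ for every $y\in\X[m]$.

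\begin{lem}\label{null}
Let $v$ be a null sequence. Then $v_n\in\langle y_j:j\in\omega\rangle$ for all large $n$, and $\chi(v_n)\to0$ for every admissible character $\chi$ of $\X$.
\end{lem}

\begin{proof}
Suppose that $v$ lies in $B(k,F)$, and let $N\ge k$. For large $n$, the element $v_n$ vanishes on $F\cup\{0,\dots,N-1\}$. Hence
\[
v_n=\sum_{j\ge N}c_j[1/k]_j\quad\text{for some integers $c_j$ with }\sum_j|c_j|\le k^2.
\]
The first claim follows because $[1/k]_j=(j!/k)\,y_j$ and $k\mid j!$ for $j\ge k$. The second follows because $\|\chi(v_n)\|\le k^2\sup_{j\ge N}\|\chi([1/k]_j)\|$, and this bound tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Reducing a sequence to the two types}

\begin{prop}\label{split}
Let $H$ be a subgroup of $\X$ that contains $y_j$ for all $j\in\omega$. Every sequence in $H$ has a subsequence of the form $c+v+z$, where $c\in H$, $v$ is a null sequence in $H$, and $z$ is a round sequence in $H$.
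\end{prop}

\begin{proof}
Let $x$ be a sequence in $H$. If $x$ is $0$-round, take $c=0$ and $v=0$. Otherwise, let $m\in\N$ be least such that $mx$ has a bounded subsequence. Passing to a subsequence, assume that $mx$ lies in $B(k,F)$.

Only the countably many coordinates in $\omega\cup F$ occur in $mx$, and each takes finitely many values. By a diagonal argument we may therefore assume that each coordinate of $mx_n$ is eventually constant. The coordinatewise limit $w$ has at most $k^2+|F|$ non-zero coordinates, so $w\in\X$. The sequence $u=mx-w$ is null.

By Lemma \ref{null}, after discarding finitely many terms, $u$ lies in the rational vector space $\X_\omega$. Let $v=u/m$, computed in that space. Then $v$ is null too, so after discarding finitely many more terms it lies in $H$, again by Lemma \ref{null}.

Now $m(x_n-v_n)=w$ for all $n$. Put $c=x_0-v_0$ and $z=x-v-c$. Then $z$ is a sequence in $H[m]$. Suppose that $dz$ has a bounded subsequence, where $m\nmid d$. Reducing $d$ modulo $m$, we may assume that $0<d<m$. Then $dx=dc+dv+dz$ has a bounded subsequence, contrary to the choice of $m$. So $z$ is $m$-round.
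\end{proof}

\section{The partial order and the generic topology}\label{sec:force}

\subsection{Characters of countable subgroups}

The next lemma says that a character can be adjusted at a late term of a round sequence while hardly changing on a given bounded set.

\begin{lem}\label{perturb}
Let $z$ be $m$-round, let $B$ be bounded and let $\varepsilon>0$. For all large $n$ and all $t\in\T[m]$, there is an admissible character $\theta$ of $\X$ such that
\[
\|\theta(z_n)-t\|\le\varepsilon\qquad\text{and}\qquad\|\theta(b)\|\le\varepsilon\ \text{ for all }b\in B.
\]
\end{lem}

\begin{proof}
Suppose that $B\subseteq B(k,F)$. Put $L=L(k,F)$ and fix an integer $N>\max\{m,k/\varepsilon\}$. The set $\{x\in L:\ell(x)\le N^2\}$ is bounded. So, for all large $n$, it contains no $dz_n$ with $1\le d\le N$ and $m\nmid d$. Fix such an $n$, let $J=\supp z_n$, and let $t\in\T[m]$.

\emph{Case 1: $\ell(z_n)>N$.} Write $t=\tau+\Z$ with $0\le\tau<1$, and define
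\[
\theta(x)=\frac{\tau}{\ell(z_n)}\sum_{i\in J\text{ rational}}\sgn(z_n(i))\,x(i)+\Z.
\]
Then $\theta(z_n)=t$, and $\|\theta(b)\|\le\ell(b)/\ell(z_n)\le k/N<\varepsilon$ for $b\in B$.

\emph{Case 2: $\ell(z_n)\le N$.} Then $\ell(dz_n)\le N^2$ for $1\le d\le N$, so $dz_n\notin L$ for every such $d$ with $m\nmid d$. Hence the order of $z_n+L$ in $\X/L$ is exactly $m$ if $m\ge1$, and is greater than $N$, possibly infinite, if $m=0$. In both situations the cyclic group $\langle z_n+L\rangle$ has a character whose value at $z_n+L$ is within $1/N<\varepsilon$ of $t$. Extending it to $\X/L$, we obtain a character $\psi$ of $\X$ that vanishes on $L$ and satisfies $\|\psi(z_n)-t\|\le\varepsilon$. Put $\theta=\psi\circ\pi_J$. Then $\theta(z_n)=\psi(z_n)$, and $\theta$ vanishes on $B$ because $\pi_J[L]\subseteq L$.

In both cases $\theta$ factors through $\pi_J$, so it is admissible.
\end{proof}

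\begin{prop}\label{baire}
Let $E$ be countable with $\omega\subseteq E\subseteq I$, let $e\in\X_E\setminus\{0\}$, and let $\ZZ$ be a countable set of round sequences in $\X_E$. There is an admissible character $\chi$ of $\X_E$ such that $\chi(e)\ne0$ and, for every $z\in\ZZ$, the sequence $\chi\circ z$ accumulates at $0$.
\end{prop}

\begin{proof}
List as $B_0,B_1,\dots$ the sets $B(k,F)$ with $F\subseteq E$. Their union is $\X_E$. Give the set of admissible characters of $\X_E$ the metric
\[
\rho(\chi,\psi)=\sum_{l\in\omega}2^{-l}\sup_{b\in B_l}\|\chi(b)-\psi(b)\|.
\]
A Cauchy sequence converges uniformly on each $B_l$ to a character. That character is admissible, because $\{[1/k]_j:j\in\omega\}\subseteq B(k,\emptyset)$ for each $k$. So the metric is complete. Evaluation at any element of $\X_E$ is continuous.

The set $U=\{\chi:\chi(e)\ne0\}$ is open. It is non-empty, since it contains $\psi\circ\pi_{\supp e}$ for any character $\psi$ with $\psi(e)\neq0$.

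For an $m$-round $z\in\ZZ$ and $s\in\N$, consider the open set
\[
U_{z,s}=\{\chi:\|\chi(z_n)\|<1/s\text{ for some }n\ge s\}.
\]
We claim that it is dense. Given a neighborhood of some $\chi$, there are a bounded set $B\subseteq\X_E$ and $0<\varepsilon<1/s$ such that the neighborhood contains $\chi+\theta$ for every admissible $\theta$ with $\sup_{b\in B}\|\theta(b)\|\le\varepsilon$. Apply Lemma \ref{perturb} with a large $n\ge s$ and $t=-\chi(z_n)\in\T[m]$, and restrict the resulting $\theta$ to $\X_E$. Then $\chi+\theta$ lies in the neighborhood and in $U_{z,s}$.

By the Baire category theorem, some $\chi\in U$ belongs to all the sets $U_{z,s}$.
\end{proof}

\subsection{The partial order}

\begin{defin}
Let $\PP$ be the set of tuples $p=(E,\alpha,\phi,\ZZ)$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item $E$ is countable, $\omega\subseteq E\subseteq I$, and $\alpha<\omega_1$;
\item $\phi:\X_E\to\T^\alpha$ is a homomorphism whose coordinates are admissible characters;
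\item $\ZZ$ is a countable set of round sequences in $\X_E$, and $\phi\circ z$ accumulates at $0$ for each $z\in\ZZ$.
\end{enumerate}
We write $E^p,\alpha^p,\phi^p,\ZZ^p$ for the entries of $p$. Put $q\le p$ if $E^q\supseteq E^p$, $\alpha^q\ge\alpha^p$, $\ZZ^q\supseteq\ZZ^p$, and $\phi^q(x)|_{\alpha^p}=\phi^p(x)$ for all $x\in\X_{E^p}$.
\end{defin}

Admissibility depends only on the restriction to $\X_\omega$. So if $E'\supseteq E$ is countable, any homomorphism $\phi':\X_{E'}\to\T^\alpha$ extending $\phi$ gives a stronger condition $(E',\alpha,\phi',\ZZ)$. In particular, we can always enlarge $E$ by countably many indices.

\begin{prop}\label{dense}
The following sets are dense in $\PP$:
\begin{enumerate}[label=(\alph*)]
\item $\{p:e\in\X_{E^p}\text{ and }\phi^p(e)\ne0\}$, for each non-zero $e\in\X$;
\item $\{p:z-y_i\in\ZZ^p\text{ for some }i\in I_m\setminus F\}$, for each $m$-round sequence $z$ and each finite $F\subseteq I$.
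\end{enumerate}
\end{prop}

\begin{proof}
Let $(E,\alpha,\phi,\ZZ)$ be a condition.

(a) Enlarge $E$ so that $e\in\X_E$. Since $\T^\alpha$ is metrizable, each $z\in\ZZ$ has a subsequence $z'$ such that $\phi\circ z'$ converges to $0$. Apply Proposition \ref{baire} to $e$ and the round sequences $z'$, and append the resulting character $\chi$ to $\phi$ as coordinate $\alpha$. Each sequence $(\phi,\chi)\circ z'$ accumulates at $0$, hence so does $(\phi,\chi)\circ z$. Thus $(E,\alpha+1,(\phi,\chi),\ZZ)$ is the required extension.

(b) Enlarge $E$ so that $F\subseteq E$ and $z$ lies in $\X_E$. The sequence $\phi\circ z$ has an accumulation point $t$ in the compact group $\T[m]^\alpha$. Pick $i\in I_m\setminus E$. Since $\langle y_i\rangle\cong\Z/m\Z$ and $mt=0$, we can extend $\phi$ to $\X_E\oplus\langle y_i\rangle$ by sending $y_i$ to $t$. By divisibility, this extends further to a homomorphism $\phi':\X_{E\cup\{i\}}\to\T^\alpha$. The sequence $z-y_i$ is round, and its image under $\phi'$ accumulates at $0$. Thus $(E\cup\{i\},\alpha,\phi',\ZZ\cup\{z-y_i\})$ is the required extension.
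\end{proof}

\begin{prop}\label{closed}
The order $\PP$ is $\sigma$-closed. Under CH it has the $\omega_2$-c.c.
\end{prop}

\begin{proof}
Given $p_0\ge p_1\ge\cdots$, let $E$, $\alpha$ and $\ZZ$ be the unions of the corresponding entries. Let $\phi:\X_E\to\T^\alpha$ be the homomorphism determined by the maps $\phi^{p_n}$. Conditions (P1) and (P2) are clear. For (P3), take $z\in\ZZ$ and a basic neighborhood of $0$ in $\T^\alpha$. For some $n$, we have $z\in\ZZ^{p_n}$ and the finitely many coordinates that define the neighborhood lie below $\alpha^{p_n}$. Now apply (P3) for $p_n$.

Assume CH and consider $\omega_2$ conditions. We may assume that their sets $E^p$ form a $\Delta$-system with root $R$. There are only $\omega_1$ possibilities for the pair $(\alpha^p,\phi^p|_{\X_R})$, so two of the conditions, $p$ and $q$, have the same pair. Then $\phi^p$ and $\phi^q$ have a common extension $\phi$ to $\X_{E^p\cup E^q}$, and $(E^p\cup E^q,\alpha^p,\phi,\ZZ^p\cup\ZZ^q)$ lies below both.
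\end{proof}

\begin{teo}\label{generic}
Assume CH in $V$, and let $G$ be $\PP$-generic over $V$. Then $V[G]$ has the same reals, the same cardinals, and the same values of $\cc$ and $2^{\cc}$ as $V$. In $V[G]$, the group $\X$ has a Hausdorff group topology in which:
\begin{enumerate}
\item every null sequence converges to $0$;
\item every $m$-round sequence accumulates at $y_i$ for infinitely many $i\in I_m$.
\end{enumerate}
\end{teo}

\begin{proof}
By Proposition \ref{closed}, cardinals are preserved and no new reals or sequences in $\X$ are added. In particular CH still holds. We have $|\PP|\le\kappa^\omega=\kappa$ and antichains have size at most $\omega_1$, so there are at most $\kappa^{\omega_1}=\kappa$ nice names for subsets of $\omega_1$. Hence $2^{\cc}=\kappa$ in $V[G]$. The sets $B(k,F)$ are the same in both models, and therefore so are the $m$-round sequences.

Let $\lambda=\sup\{\alpha^p:p\in G\}$. Since $G$ is directed and meets the sets in Proposition \ref{dense}(a), the maps $\phi^p$ with $p\in G$ determine an injective homomorphism $\Phi:\X\to\T^\lambda$. Give $\X$ the topology induced by $\Phi$.

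The coordinates of $\Phi$ are admissible, so (1) follows from Lemma \ref{null}.

For (2), let $z$ be $m$-round and let $F\subseteq I$ be finite. By Proposition \ref{dense}(b), there are $p\in G$ and $i\in I_m\setminus F$ with $z-y_i\in\ZZ^p$. Any finitely many coordinates of $\T^\lambda$ lie below $\alpha^q$ for some $q\in G$ with $q\le p$. Applying (P3) to such conditions $q$, we see that $z-y_i$ accumulates at $0$.
\end{proof}

\subsection{Large subgroups of \texorpdfstring{$\X$}{X}}

\begin{defin}
A subgroup $H$ of $\X$ is \emph{large} if it contains $y_j$ for all $j\in\omega$, and contains $y_i$ for all $i\in I_m$ whenever there is an $m$-round sequence in $H$.
\end{defin}

\begin{teo}\label{large}
In the topology of Theorem \ref{generic}, every large subgroup $H$ of $\X$ is countably compact and has a non-trivial convergent sequence.
\end{teo}

\begin{proof}
The elements $[1]_j=j!\,y_j$, $j\in\omega$, form an injective null sequence in $H$, which converges to $0$.

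Any sequence in $H$ has a subsequence $c+v+z$ as in Proposition \ref{split}, where $z$ is $m$-round for some $m$. The sequence $v$ converges to $0$, and $z$ accumulates at some $y_i$ with $i\in I_m$. Hence the given sequence accumulates at $c+y_i$, which belongs to $H$ because $H$ is large.
\end{proof}

\section{The classification for groups of size at most \texorpdfstring{$2^{\cc}$}{2\^{}c}}\label{sec:class}

\subsection{Embeddings}

The following proposition is proved in ZFC. It applies to $\X$ in $V[G]$, where the sets $I_m$ still have size $\cc$ and the sets $R_0,R_1$ still have size $2^{\cc}$.

\begin{prop}\label{embed}
Every group $H$ of size at most $2^{\cc}$ that satisfies \eqref{star} is isomorphic to a large subgroup of $\X$.
\end{prop}

\begin{proof}
Let $M$ consist of $0$ and of those $m\in\N$ such that $dH[m]$ is infinite for every positive divisor $d<m$ of $m$.

We first show that if $m\in M$ and $S$ is a subgroup of $H$ with $|S|<\cc$, then there is $h\in H$ with $\langle h\rangle\cong\Z/m\Z$ and $\langle h\rangle\cap S=\{0\}$. For $m=0$ this follows from $r(H)\ge\cc$, and for $m=1$ it is trivial. Let $m\ge2$. For each prime $p\mid m$, the group $(m/p)H[m]$ has size at least $\cc$ by \eqref{star}, so there is $g_p\in H[m]$ with $(m/p)g_p\notin S$. Multiplication by $m/p$ kills all primary components of $H[m]$ except the $p$-primary one, so we may take $g_p$ to be $p$-primary. Then $h=\sum_p g_p$ satisfies $mh=0$ and $(m/p)h=(m/p)g_p\notin S$ for each $p$. Thus both $h$ and $h+S$ have order $m$, as required.

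Well-order $\Lambda=\omega\cup\bigcup_{m\in M}I_m$ in type $\cc$. By the previous paragraph, we can recursively choose elements $h_i\in H$, $i\in\Lambda$, such that $h_i$ has the same order as $y_i$ and the sum $A=\sum_{i\in\Lambda}\langle h_i\rangle$ is direct. The assignment $h_i\mapsto y_i$ defines a monomorphism $A\to\X_\Lambda$. Extend it to a homomorphism $f:H\to\X_\Lambda$. Since $H/A$ embeds in $\X_{R_0\cup R_1}$, there is also a homomorphism $g:H\to\X_{R_0\cup R_1}$ with kernel $A$. The map $f+g:H\to\X$ has kernel $\ker f\cap A=\{0\}$, and it sends $h_i$ to $y_i$ for all $i\in\Lambda$.

Finally, suppose that the image contains an $m$-round sequence $z$ with $m\ge1$. For each positive divisor $d<m$ of $m$, the sequence $dz$ is unbounded, so it has infinite range. Hence $dH[m]$ is infinite, and $m\in M$. Therefore the image is large.
\end{proof}

\subsection{The classification}

The necessity of \eqref{star} is known; see \cite{DT,DS05}. We include the standard argument for completeness.

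\begin{prop}\label{necessary}
Every non-torsion countably compact Hausdorff group $H$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
Let $K$ be a countably compact Hausdorff group, and let $N$ be the union of closed subgroups $N_0\subseteq N_1\subseteq\cdots$ of infinite index in $K$. We claim that $|K/N|\ge\cc$.

No $N_k$ is open, since otherwise $K/N_k$ would be infinite, discrete and countably compact. So $N_k$ has empty interior. Consequently, any two non-empty open sets can be shrunk to non-empty open sets $U,U'$ with $(U-U')\cap N_k=\emptyset$. Using this and regularity, choose non-empty open sets $U_s$, $s\in2^{<\omega}$, such that $\overline{U_t}\subseteq U_s$ whenever $t$ properly extends $s$, and $(U_s-U_t)\cap N_k=\emptyset$ for distinct $s,t\in2^k$. By countable compactness, for each $f\in2^\omega$ there is a point in $\bigcap_kU_{f|k}$. These points are pairwise distinct modulo $N$, which proves the claim.

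The group $dH[n]$ is a continuous image of the closed subgroup $H[n]$, so it is countably compact. If it is infinite, the claim with $N_k=\{0\}$ shows that it has size at least $\cc$. The claim with $K=H$ and $N_k=H[k!]$ shows that the quotient of $H$ by its torsion subgroup has size at least $\cc$. This quotient embeds in $\Q^{(r(H))}$, so $r(H)\ge\cc$.
\end{proof}

\begin{teo}[Bellini, Rodrigues and Tomita \cite{BRT}]\label{main}
Every model of CH has a forcing extension with the same reals, the same cardinals and the same value of $2^{\cc}$, in which the following are equivalent for each non-torsion Abelian group $H$ of size at most $2^{\cc}$:
\begin{enumerate}
\item $H$ satisfies \eqref{star};
\item $H$ has a countably compact Hausdorff group topology;
\item $H$ has a countably compact Hausdorff group topology with a non-trivial convergent sequence.
\end{enumerate}
\end{teo}

\begin{proof}
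Work in the model $V[G]$ of Theorem \ref{generic}. Proposition \ref{embed} and Theorem \ref{large} show that (1) implies (3). Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{necessary}.
\end{proof}

\section{Comments and a question}

The ground model is any model of CH, so $2^{\cc}$ can be arbitrarily large in Theorem \ref{main}.

In the same extension, the three conditions of Theorem \ref{main} are also equivalent to the existence of a countably compact Hausdorff group topology \emph{without} non-trivial convergent sequences, as they are for (1) and (2) in the model of \cite{DS05}. To see this, leave $\omega$ out of $\Lambda$ in the proof of Proposition \ref{embed}, so that $H$ is embedded in $\X_{I\setminus\omega}$. The proof of Proposition \ref{split} then gives $v=0$. So each sequence in $H$ has a subsequence $c+z$ with $c\in H$ and $z$ an $m$-round sequence in $H$, and $H$ is countably compact as before. If the sequence is injective, then $m\ne1$ and the elements $y_i$, $i\in I_m$, are distinct. By Theorem \ref{generic}(2), the sequence has infinitely many accumulation points and does not converge.

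The ZFC construction in \cite{FR} assigns a new generator to each sequence as its accumulation point. A group satisfying \eqref{star} may have $2^{\cc}$ sequences and free rank only $\cc$, so that its generators have to be reused. The forcing above allows this, and we do not know whether it can be avoided.

\begin{prob}
Does the equivalence in Theorem \ref{main} hold in ZFC, or at least under CH alone?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BBCRT} M. K. Bellini, A. C. Boero, I. Castro-Pereira, V. O. Rodrigues and A. H. Tomita, \emph{Countably compact group topologies on non-torsion Abelian groups of size continuum with non-trivial convergent sequences}, arXiv:1810.05140.

\bibitem{BBRT} M. K. Bellini, A. C. Boero, V. O. Rodrigues and A. H. Tomita, \emph{Algebraic structure of countably compact non-torsion Abelian groups of size continuum from selective ultrafilters}, arXiv:1909.03340.

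\bibitem{BRT} M. K. Bellini, V. O. Rodrigues and A. H. Tomita, \emph{Forcing a classification of non-torsion Abelian groups of size at most $2^{\cc}$ with non-trivial convergent sequences}, arXiv:2006.09961.

\bibitem{DS05} D. Dikranjan and D. Shakhmatov, \emph{Forcing hereditarily separable compact-like group topologies on Abelian groups}, Topology Appl. \textbf{151} (2005), 2--54.

\bibitem{DS07} D. Dikranjan and D. Shakhmatov, \emph{Selected topics from the structure theory of topological groups}, in: Open Problems in Topology II, Elsevier, 2007.

\bibitem{DS11} D. Dikranjan and D. Shakhmatov, \emph{A Kronecker--Weyl theorem for subsets of abelian groups}, arXiv:1012.4177.

\bibitem{DT} D. Dikranjan and M. Tkachenko, \emph{Algebraic structure of small countably compact Abelian groups}, Forum Math. \textbf{15} (2003), 811--837.

\bibitem{Fuchs} L. Fuchs, \emph{Infinite Abelian Groups, Vol.~I}, Academic Press, 1970.

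\bibitem{Gab} S. S. Gabriyelyan, \emph{On $T$-sequences and characterized subgroups}, arXiv:0902.0723.

\bibitem{GGT} J. Galindo, S. Garc\'ia-Ferreira and A. H. Tomita, \emph{Pseudocompact group topologies with prescribed topological subspaces}, Sci. Math. Jpn. \textbf{70} (2009).

\bibitem{HMRS} M. Hru\v s\'ak, J. van Mill, U. A. Ramos-Garc\'ia and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, arXiv:2006.12675.

\bibitem{KTW} P. Koszmider, A. H. Tomita and S. Watson, \emph{Forcing countably compact group topologies on a larger free Abelian group}, Topology Proc. \textbf{25} (2000), 563--574.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{FR} J. Trianon Fraga and V. O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, arXiv:2608.17317.

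\end{thebibliography}

\end{document}
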